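\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{defi}{Definition}
\newcommand{\mf}{\mathfrak}
\newcommand{\RR}{\mathbb R}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Filling Functions of Stratified Nilpotent Lie Groups\\ in Low Dimension and Low Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give an algebraic condition under which a stratified nilpotent Lie group of arbitrary step has Euclidean filling functions in the low dimensions. In step two it is Gruber's condition, without his assumption on lattices. We then show that the exact sub-Euclidean filling functions in the high dimensions follow from much less. It suffices that the product of the first $k$ filling exponents is smaller than $k+2$, where the Euclidean value is $k+1$. This threshold is optimal. A version in terms of Lie algebra cohomology determines further filling functions of the octonionic Heisenberg groups.
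\end{abstract}

\section{Introduction}

The filling functions of a space record how much volume is needed to fill a cycle of given volume. For the complex Heisenberg groups they were computed by Burillo \cite{Bu} and Young \cite{Y1,Y2}. They are Euclidean in the low dimensions, super-Euclidean in one dimension, and sub-Euclidean above it. Young also treated the low dimensions for the jet groups.

Gruber \cite{Gr} extended the first and the last part of this picture to stratified groups which have a scalable lattice and an $\Omega$-regular, $\Omega$-isotropic horizontal subspace. He uses Gromov's $h$-principle \cite{Gro} to produce the periodic horizontal triangulations required by Young's method. Outside such classes the known bounds are far from exact; see \cite{Pal} for a recent account.

Gruber's hypotheses are restrictive in three ways. First, $\Omega$-regularity can only hold in step at most two (see Section \ref{sreg}). Second, only countably many nilpotent Lie groups have a lattice. There are uncountably many groups already in step two, so the lemma of \cite{Gr} which asserts a lattice in every $2$-step group is not correct. Third, the high-dimensional result is obtained only where horizontal submanifolds are plentiful.

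We address all three points. In the low dimensions we replace $\Omega$-regularity by a condition which has examples in every step and covers the jet groups. The proof degenerates the group to a group of jets and uses no $h$-principle. In step two, the lattice can also be avoided by combining Gromov's Lipschitz extension theorem \cite[4.4]{Gro} with \cite{BWY}, so the new part here is the higher step.

In the high dimensions we assume neither a lattice nor any horizontal submanifolds. We deduce the exact filling functions from rough, even super-Euclidean, bounds in the low dimensions. As in \cite{Y2}, a cycle is approximated by its intersection numbers with randomly translated cells. These integers depend only on the boundaries of the cells. They can therefore be estimated with \emph{real} fillings of the boundaries, and Rumin's complex \cite{Ru} provides efficient real fillings. For the related use of cohomology weights in $\ell^{q,p}$-cohomology see \cite{PR}.

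\section{Preliminaries}

\subsection{Stratified nilpotent Lie groups}

Throughout, $G$ is a non-abelian simply connected nilpotent Lie group whose Lie algebra has a stratification $\mf g=V_1\oplus\dots\oplus V_d$, with $[V_1,V_i]=V_{i+1}$. We put
$$n=\dim G,\qquad D=\sum_i i\dim V_i .$$
The scaling automorphism $s_t$ acts on $V_i$ by $t^i$. We fix a left-invariant Riemannian metric for which the layers are orthogonal. Its distance and the Carnot--Carath\'eodory distance satisfy $\dist\le \dist_c\le C(\dist+1)$. For $t\le1$ the map $s_t$ is $t$-Lipschitz. For $t\ge 1$ it multiplies the mass of an $(n-j)$-chain by at most $t^{D-j}$.

An element of $\Lambda^q\mf g$ or $\Lambda^q\mf g^*$ has \emph{weight} $w$ if $s_t$ multiplies it by $t^w$. The Lie algebra homology $H_q(\mf g)$ and cohomology $H^q(\mf g)$ have the same weights, which are integers $\ge q$. They are non-zero for $0\le q\le n$ by \cite{Di}. We call $H^q(\mf g)$ \emph{pure} if its only weight is $q$.

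\subsection{Filling functions}

The filling function $F_G^{p+1}(l)$ is the supremum, over integral Lipschitz $p$-cycles of mass at most $l$, of the least mass of an integral filling. We write $f\preccurlyeq h$ if $f(l)\le Ch(Cl)+Cl+C$, and $f\sim h$ if this holds in both directions. The symbol $\lesssim$ denotes an inequality up to a constant factor.

Fix a triangulation $K$ of $G$ of bounded valence whose simplices are uniformly biLipschitz to standard ones \cite{BDG}. Let $K^*$ be the dual cell complex. On cellular chains the $\ell^1$-norm $\|\cdot\|$ is comparable to the mass. Poincar\'e duality $u\mapsto u^*$ identifies finitely supported $q$-cochains of $K$ with $(n-q)$-chains of $K^*$, and the coboundary with the boundary.

We regard Lipschitz chains as currents and use the deformation theorem (\cite{FF}; see \cite[Chapter 10]{E} for triangulations). It writes a compactly supported normal current as $T=P+T'+\partial U$, where $P$ is simplicial and
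$$\mass P+\mass U\lesssim\mass T+\mass\partial T,\qquad \mass\partial P+\mass T'\lesssim\mass\partial T .$$
If $T$ is an integral Lipschitz chain, so are $P,T',U$. If $\partial T$ is simplicial, one can take $T'=0$. In particular $F^{p+1}_G$ is equivalent to the simplicial filling function of $K$. Chains have integer coefficients unless they are called real.

\subsection{Regular subalgebras}\label{sreg}

\begin{defi}
An abelian subalgebra $S\subset V_1$ is \textup{regular} if the following holds for all $i\ge2$. Every linear map $\varphi:S\to V_i$ with
$$[s,\varphi(s')]=[s',\varphi(s)]\qquad\text{for all } s,s'\in S$$
has the form $\varphi(s)=[s,\xi]$ for some $\xi\in V_{i-1}$.
\end{defi}

This is a linear condition of Spencer type. For $d=2$ the displayed equation is empty, and regularity says that $V_1\to\operatorname{Hom}(S,V_2)$ is onto.

The subspace $S$ is $\Omega$-isotropic and $\Omega$-regular in the sense of \cite{Gr} if it is abelian and the bracket map $V_1\to\operatorname{Hom}(S,\mf g/V_1)$ is onto. Since $[V_1,V_1]=V_2$, for $S\neq 0$ this means exactly that $d=2$ and $S$ is regular.

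\section{Filling functions of stratified nilpotent Lie groups}

\subsection{Results}

A space is \emph{Lipschitz $k$-connected} if, for some $C$ and all $p\le k$, every $\lambda$-Lipschitz map from the $p$-sphere has a $C\lambda$-Lipschitz extension to the ball.

\begin{Thm}[Euclidean filling functions in every step]\label{T1}
Suppose that $V_1$ contains a regular abelian subalgebra of dimension $k+1$. Then $G$ is Lipschitz $k$-connected, and
$$F_G^{j+1}(l)\sim l^{\frac{j+1}{j}}\quad\text{for }1\le j\le k,\qquad F_G^{k+2}(l)\preccurlyeq l^{\frac{k+1+d}{k+1}} .$$
\end{Thm}

\begin{Thm}[Sub-Euclidean filling functions]\label{T2}
Let $0\le k\le n-2$. Suppose that $F^{i+1}_G(l)\preccurlyeq l^{\alpha_i}$ for $1\le i\le k$, where $\alpha_i\ge\frac{i+1}{i}$ and
$$\alpha_1\alpha_2\cdots\alpha_k<k+2 .$$
Then
$$F_G^{n-j}(l)\sim l^{\frac{D-j}{D-j-1}}\qquad\text{for }0\le j\le k .$$
\end{Thm}

Euclidean exponents have product $k+1$, so Theorem \ref{T2} applies to every group in Theorem \ref{T1}. Together they contain Theorems 1, 2 and 3 of \cite{Gr}. Both are sharp: the range and the last bound in Theorem \ref{T1} cannot be improved for any $k$ and $d$, and Theorem \ref{T2} fails for every $k\ge1$ if the product is allowed to equal $k+2$. See Section \ref{sex}.

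Theorem \ref{T2} is deduced from a more general statement, in which the last exponent is replaced by algebraic information.

\begin{Thm}[Bounds from cohomology weights]\label{T3}
Let $0\le j\le n-2$, and suppose that $F_G^{i+1}(l)\preccurlyeq l^{\alpha_i}$ with $\alpha_i\ge1$ for $1\le i<j$. Put $b_0=0$, $b_1=1$ and $b_j=\alpha_1\cdots\alpha_{j-1}$ for $j\ge 2$.
\begin{enumerate}
\item[(i)] If $b_j<w<D$ and all weights of $H^{j+1}(\mf g)$ are at most $w$, then $F_G^{n-j}(l)\preccurlyeq l^{\frac{D-j}{D-w}}$.
\item[(ii)] If $H^{j+1}(\mf g)$ is pure, then $F_G^{n-j}(l)\succcurlyeq l^{\frac{D-j}{D-j-1}}$.
\end{enumerate}
In particular $F_G^{n-j}(l)\sim l^{\frac{D-j}{D-j-1}}$ if $H^{j+1}(\mf g)$ is pure and $b_j<j+1$.
\end{Thm}

\subsection{Tools for the proofs}

The geometric content of Theorem \ref{T1} is the following proposition, which we prove in Section \ref{shor}.

\begin{prop}\label{LC}
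If $V_1$ contains a regular abelian subalgebra of dimension $k+1$, then $G$ is Lipschitz $k$-connected.
\end{prop}

Without a lattice we cannot use periodic maps, and we use uniformly bounded ones instead. Let $h$ be a left translation or a scaling automorphism, and let $X$ be $K$ or $K^*$. A homomorphism $\Phi$ from $C_*(X)$ to Lipschitz chains is \emph{controlled over $h$} if there is a constant $C$ such that, for every cell $\sigma$, the chain $\Phi\sigma$ has mass at most $C$ and lies within distance $C$ of $h(\sigma)$. Chain maps are understood to preserve the augmentation.

\begin{lem}\label{control}
Let $X,Y\in\{K,K^*\}$.
\begin{enumerate}
\item[(a)] There are chain maps $C_*(X)\to C_*(Y)$ controlled over $h$. Any such map given up to some degree extends to all degrees.
\item[(b)] Two chain maps controlled over $h$ are chain homotopic by a homotopy controlled over $h$.
\item[(c)] Let $\Phi:C_*(K)\to C_*(K)$ be a chain map controlled over $h$, and let $c$ be a finitely supported cocycle. Then $c^*-h((c\Phi)^*)$ bounds a chain of mass $\lesssim\|c\|$.
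\end{enumerate}
The constants depend on $h$ only through its biLipschitz constant and the given control constants.
\end{lem}

\begin{proof}
A reduced cycle of bounded mass and diameter has a filling of bounded mass and diameter: translate it to the identity and take the cone in exponential coordinates. If the cycle is cellular, the filling can be taken cellular, because only finitely many combinatorial configurations of bounded size occur. Induction over the skeleta gives (a) and (b).

For (c), the map $u^*\mapsto h((u\Phi)^*)$ on $C_*(K^*)$ commutes with the boundary and is controlled over the identity. For an $n$-cochain $u$, the augmentation of $u^*$ is the value of $u$ on the locally finite fundamental cycle $[K]$. By (b) we have $\Phi[K]=h[K]=[K]$, so the augmentation is preserved. Now apply (b) to this map and the inclusion.
\end{proof}

The low-dimensional filling functions enter only through the next lemma.

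\begin{lem}\label{subdiv}
Suppose that $F_G^{i+1}(l)\preccurlyeq l^{\alpha_i}$ with $\alpha_i\ge 1$ for $1\le i<p$, and let $\beta>b_p$. Then there are $L>1$ and a chain map $E:C_*(K)\to C_*(K)$, controlled over $s_L$, such that
$$\|E\sigma\|\le L^\beta\qquad\text{whenever }\dim\sigma\le p .$$
Moreover, all weights of $H^p(\mf g)$ are at most $b_p$.
\end{lem}

\begin{proof}
Send a vertex $v$ to a vertex nearest to $s_Lv$, and an edge to a shortest edge path, which has length $\lesssim L$. For $2\le \dim\sigma\le p$ let $E\sigma$ be a filling of $E\partial\sigma$ of least norm. By induction $\|E\sigma\|\le CL^{b_{\dim\sigma}}$, with $C$ independent of $L$. For large $L$ this is at most $L^\beta$. Every component of a least filling meets its boundary, so $E$ is controlled. Extend it by Lemma \ref{control}(a).

Now let $\gamma$ be a closed left-invariant $p$-form of weight $w>\beta$, and let $\xi\in\Lambda^p\mf g$ be a Lie algebra cycle. Take $\chi\in C_c^\infty(G)$ of integral $1$. With Haar measure, the field $(\chi\circ s_{1/R})\xi$ is a real current $T$ with
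$$\mass T\lesssim R^D,\qquad \mass\partial T\lesssim R^{D-1},\qquad T(\gamma)=R^D\gamma(\xi).$$
Its deformation $P$ satisfies the same two bounds, and $P(\gamma)=R^D\gamma(\xi)+O(R^{D-1})$. The power $E^i$ is controlled over $s_{L^i}$. So Lemma \ref{control}(b) and Stokes' theorem give
$$L^{iw}|P(\gamma)|=|(s_{L^i}P)(\gamma)|\le |(E^iP)(\gamma)|+C_i\|\partial P\|\le CL^{i\beta}R^D+C_i'R^{D-1}.$$
Letting $R\to\infty$ and then $i\to\infty$ we get $\gamma(\xi)=0$. Hence the class of $\gamma$ in $H^p(\mf g)$ vanishes. As $\beta>b_p$ was arbitrary, the last claim follows.
\end{proof}

The last claim extends the fact that an $\Omega$-regular isotropic $p$-plane forces $H^p(\mf g)$ to be pure; see \cite[Proposition 84]{Pa2}.

We also need Rumin's projection \cite{Ru}, in its version for currents. A \emph{smooth current} is a compactly supported smooth map $G\to\Lambda^*\mf g$, viewed as a real current by means of left translation and Haar measure.

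\begin{lem}\label{rumin}
There are left-invariant differential operators $\Pi$ and $\Theta$ on smooth currents such that $\id-\Pi=\partial\Theta+\Theta\partial$ and $\Pi$ commutes with all $s_t$. If the weights of $H^q(\mf g)$ are at most $w$, then for every smooth $q$-current $T$ the values of $\Pi T$ have only components of weight at most $w$.
\end{lem}

\begin{proof}
Let $(X_a)$ be a basis of $\mf g$ adapted to the layers and let $\partial_0$ be the Lie algebra boundary operator. Then
$$\partial(f\xi)=f\,\partial_0\xi-\sum_a(X_af)\,\iota_{X_a^*}\xi .$$
The first term preserves the weight of $\xi$ and the others lower it. Let $Q$ be the orthogonal pseudo-inverse of $\partial_0$. It preserves weights, and $\id-\partial_0Q-Q\partial_0$ is the projection onto a subspace isomorphic to $H_*(\mf g)$.

The operator $r=\id-\partial Q-Q\partial$ is this projection plus terms which lower the weight. In degree $q$ it never raises the largest weight present, and it lowers that weight if it exceeds $w$. Take $\Pi=r^D$ and $\Theta=Q(\id+r+\dots+r^{D-1})$.
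\end{proof}

\subsection{Proofs for filling functions}

\subsubsection{The proof of Theorem \ref{T1}}

The subgroup $\exp S$ is a Euclidean space of dimension $k+1$. It is a Lipschitz retract of $G$, by the projections $G\to V_1\to S$. This gives the lower bounds.

For the upper bounds we follow Young's multiscale scheme \cite{Y1}; the Euclidean ones also follow from Proposition \ref{LC} and \cite[Corollary 1.2]{BWY}. Let $1\le p\le k+1$. Put $\nu=p+1$ if $p\le k$, and $\nu=p+d$ if $p=k+1$. We claim that
\begin{equation}\label{sphere}
\text{for $\lambda\ge1$, every $\lambda$-Lipschitz $p$-sphere bounds a chain of mass }\lesssim\lambda^\nu .
\end{equation}
For $p\le k$ this follows from Proposition \ref{LC}. For $p=k+1$, let the sphere $f$ pass through the identity and take the cone $(x,a)\mapsto s_af(x)$, $0\le a\le 1$. Its derivatives in $x$ are at most $\lambda$, and its derivative in $a$ is $\lesssim\lambda^d$.

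By Proposition \ref{LC} there are maps $\phi_i:K^{(p)}\to G$ which equal $s_{2^i}$ on the vertices and are $C2^i$-Lipschitz on each simplex. We take $\phi_0$ to be the inclusion. By simplicial approximation there is a cellular Lipschitz map $\psi:K\to K$ at bounded distance from $s_2$.

Let $T$ be a $p$-cycle of mass $l\ge1$. Deform $s_{2^{-i}}T$ to a simplicial cycle $T_i$. Then $\|T_i\|\lesssim l2^{-ip}$, so $T_{i_0}=0$ for some $i_0$ with $2^{i_0p}\lesssim l$. By Lemma \ref{control}(b) and the deformation theorem, $T_i-\psi T_{i+1}$ bounds a simplicial chain of norm $\lesssim l2^{-ip}$. Applying \eqref{sphere} to the image under $\phi_i$ of the boundary of each of its simplices, we fill $\phi_iT_i-\phi_i\psi T_{i+1}$ with mass $\lesssim l2^{i(\nu-p)}$.

The maps $\phi_i\psi$ and $\phi_{i+1}$ are at distance $\lesssim2^i$. By Proposition \ref{LC} they are joined by a $C2^i$-Lipschitz homotopy on $K^{(p-1)}$. Applying \eqref{sphere} to the boundary of each prism $\sigma\times[0,1]$, we fill $\phi_i\psi T_{i+1}-\phi_{i+1}T_{i+1}$ with the same mass bound. Summing over $i<i_0$ gives a filling of $T$ of mass $\lesssim l2^{i_0(\nu-p)}\lesssim l^{\nu/p}$. \qed

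\subsubsection{The proof of Theorem \ref{T3}}

We begin with (i). Put $q=j+1$, and note that $w\ge q$. Choose $\beta$ with $b_j<\beta<w$, and take $L$ and $E$ from Lemma \ref{subdiv} with $p=j$. For a $q$-simplex $\sigma$ we have no useful bound on $\|E^i\sigma\|$. The next proposition provides a real substitute for $E^i\sigma$.

\begin{prop}\label{real}
For every $q$-simplex $\sigma$ and every $i\ge0$, the cycle $E^i\partial\sigma$ bounds a real normal current $W_{i,\sigma}$ of mass at most $CL^{iw}$, supported within distance $C_i$ of $s_{L^i}\sigma$. Here $C$ is independent of $i$ and $\sigma$, and $C_i$ is independent of $\sigma$.
\end{prop}

\begin{proof}
For compactly supported normal currents let $T*U$ be the image of $T\times U$ under the multiplication of $G$. We have $s_t(T*U)=s_tT*s_tU$, and $\mass(T*U)\le C_U\mass T$. If $U$ is smooth, then $T*U$ is the smooth current
$$y\mapsto\int \operatorname{Ad}(y^{-1}x)\vec T(x)\wedge U(x^{-1}y)\,\mathrm d\|T\|(x).$$
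Each of its left-invariant derivatives has $L^1$-norm bounded by a constant times $\mass T$. So for fixed smooth $U$ and $t\ge1$, Lemma \ref{rumin} gives
\begin{equation}\label{conv}
\mass\Theta(T*U)\lesssim\mass T,\qquad \mass s_t\Pi(T*U)\lesssim t^w\mass T,
\end{equation}
the second inequality when $T*U$ has dimension $q$.

Fix a smooth $0$-current $\varphi$ of integral $1$. Its difference with the Dirac mass at the identity bounds a compactly supported normal current, and $\varphi-s_L\varphi$ bounds a smooth current. Hence there are a normal $1$-current $\psi_0$ and a smooth $1$-current $\psi_1$ such that, for all $j$-cycles $z$,
$$\partial(z*\psi_0)=z-z*\varphi,\qquad \partial(z*\psi_1)=z*\varphi-z*s_L\varphi .$$

Put $z_a=E^a\partial\sigma$, so that $\|z_a\|\lesssim L^{a\beta}$. By Lemma \ref{control}(b), $z_{a+1}-s_Lz_a=\partial Y_a$ with $\mass Y_a\lesssim L^{a\beta}$. The smooth current $N_a=Y_a*\varphi+(s_Lz_a)*\psi_1$ satisfies
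$$\partial N_a=z_{a+1}*\varphi-s_L(z_a*\varphi).$$
Define
$$W_{i,\sigma}=z_i*\psi_0+\Theta(z_i*\varphi)+s_{L^i}\Pi(\sigma*\varphi)+\sum_{a=0}^{i-1}s_{L^{i-1-a}}\Pi N_a .$$
The first two terms have total boundary $z_i-\Pi(z_i*\varphi)$. The boundaries of the others telescope to $\Pi(z_i*\varphi)$. Thus $\partial W_{i,\sigma}=z_i$. By \eqref{conv} and $\beta<w$,
$$\mass W_{i,\sigma}\lesssim L^{i\beta}+L^{iw}+\sum_{a<i}L^{(i-a)w+a\beta}\lesssim L^{iw}.$$
The claim on supports holds because the chain maps and homotopies are controlled, the kernels have compact support, and $\Pi$ and $\Theta$ are local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
By the deformation theorem and Lemma \ref{control}(a),(b), it suffices to fill $(n-q)$-cycles of $K^*$. Write such a cycle as $c^*$, where $c$ is a finitely supported integral $q$-cocycle with $\|c\|=l\ge1$.

\emph{Step 1: coarse cocycles.} For $g\in G$ choose a chain map $A_g:C_*(K)\to C_*(K)$ and a homotopy $H_g$, both controlled over left translation by $g$, with $A_g-g=\partial H_g+H_g\partial$. The constants do not depend on $g$. Put
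$$c_{g,i}=cA_gE^i .$$
These are finitely supported \emph{integral} cocycles.

\emph{Step 2: a pointwise bound.} Take a smooth partition of unity with bounded gradients, subordinate to the open stars of the vertices of $K$. The associated Whitney form $\omega$ of $c$ is a smooth, closed, compactly supported $q$-form with $\int_\tau\omega=c(\tau)$ for all $q$-simplices $\tau$. Let $\bar\omega(x)$ be the maximum of $|\omega|$ on the ball of a large fixed radius about $x$. Then $\int_G\bar\omega\lesssim l$.

Since $\omega$ is exact on $G$, its integral over a compactly supported current depends only on the boundary. Therefore
$$c_{g,i}(\sigma)=(A_gE^i\sigma)(\omega)=(gW_{i,\sigma})(\omega)+(H_gE^i\partial\sigma)(\omega).$$
If $\tau$ is a $j$-simplex and $x_\tau$ is one of its vertices, then $|(H_g\tau)(\omega)|\lesssim\bar\omega(gx_\tau)$. Also $\|E^i\partial\sigma\|\lesssim L^{i\beta}$. It follows that
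$$|c_{g,i}(\sigma)|\le\int\bar\omega(gy)\,\mathrm d\mu_{i,\sigma}(y),$$
where $\mu_{i,\sigma}$ is a measure independent of $g$, of total mass $\lesssim L^{iw}$, supported within distance $C_i$ of $s_{L^i}\sigma$. Let $M_i(g)$ be the sum of the right hand sides over all $\sigma$. This is a measurable function, and $\|c_{g,i}\|\le M_i(g)$.

\emph{Step 3: averaging.} Let $B_R$ be the Carnot--Carath\'eodory ball about the identity, with $R$ large in terms of $i$ and the support of $\bar\omega$. A simplex $\sigma$ contributes to $M_i$ on $B_R$ only if $s_{L^i}\sigma$ meets $B_{3R}$. There are $\lesssim(R/L^i)^D$ such simplices. As $G$ is unimodular, each contributes $\lesssim lL^{iw}$ to the integral of $M_i$. Hence
$$\frac1{\operatorname{vol}B_R}\int_{B_R}M_i(g)\,\mathrm dg\le C\,lL^{i(w-D)},$$
with $C\ge1$ independent of $i$ and $c$.

Let $i_0$ be the least index for which the right hand side is less than $\frac14$. Then $L^{i_0(D-w)}\lesssim l$. Choose one $R$ which works for all $i\le i_0$. By Markov's inequality and $w>j$, there is $g\in B_R$ with
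$$M_{i_0}(g)<1,\qquad \sum_{i<i_0}L^{i(D-j)}M_i(g)\lesssim l\sum_{i<i_0}L^{i(w-j)}\lesssim l^{1+\frac{w-j}{D-w}}=l^{\frac{D-j}{D-w}} .$$
Since $c_{g,i_0}$ is integral, it is zero.

\emph{Step 4: the filling.} By Lemma \ref{control}(c), the cycle $c^*-g(c_{g,0}^*)$ bounds a chain of mass $\lesssim l$. Since $c_{g,i+1}=c_{g,i}E$, the same lemma gives integral $(n-j)$-chains $U_i$ with
$$\partial U_i=c_{g,i}^*-s_L(c_{g,i+1}^*),\qquad \mass U_i\lesssim M_i(g).$$
The chain $\sum_{i<i_0}s_{L^i}U_i$ fills $c_{g,0}^*$. Its mass is $\lesssim\sum_{i<i_0}L^{i(D-j)}M_i(g)$, which was estimated in Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
We use an invariant form, as in \cite{Bu,Gr}. As $H_{j+1}(\mf g)$ is non-zero and has only the weight $j+1$, there is a non-zero cycle in $\Lambda^{j+1}V_1$. Contracting it with a suitable closed $1$-form gives a non-zero cycle $\xi\in\Lambda^jV_1$. By unimodularity $\gamma=\iota_\xi\mathrm{vol}$ is a closed invariant $(n-j)$-form, and it has weight $D-j$.

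Choose a smooth simplex $b$ with $\int_b\gamma\ne0$. For $t\ge1$ the cycle $s_t\partial b$ has mass $\lesssim t^{D-j-1}$. By Stokes' theorem each of its fillings has mass $\gtrsim t^{D-j}$.
\end{proof}

\subsubsection{The proof of Theorem \ref{T2}}

For $1\le p\le k+1$ we have $\alpha_p\cdots\alpha_k\ge\frac{k+1}{p}$, and so
$$b_p<\frac{(k+2)p}{k+1}\le p+1 .$$
By Lemma \ref{subdiv}, $H^p(\mf g)$ is pure for these $p$. Thus for $0\le j\le k$ the group $H^{j+1}(\mf g)$ is pure and $b_j<j+1$. Theorem \ref{T3} gives the result. \qed

\section{Examples}\label{sex}

\subsection{Groups of higher step}

Let $S=\RR^{k+1}$ and let $\mathcal P_m$ be the space of polynomials of degree at most $m$ on $S$. Take a stratified Lie algebra $\mf h=\bigoplus_i\mf h_i$ and an integer $a\ge1$. Put
$$\mf g=S\ltimes\bigoplus_i\mathcal P_{ai-1}\otimes\mf h_i,$$
where the bracket on the sum is taken pointwise and $S$ acts by differentiation. Place $P\otimes x$, with $P$ homogeneous and $x\in\mf h_i$, in the layer $ai-\deg P$. This is a stratification, and $S$ is regular by the Poincar\'e lemma for polynomial forms. Since $\mf h\subset\mf g$, the groups in Theorem \ref{T1} can have any derived length.

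For $\mf h=\RR$ and $a=d$ we get the $d$-step jet group. It satisfies $F^{k+2}(l)\sim l^{\frac{k+1+d}{k+1}}$ by \cite{Y1}. So Theorem \ref{T1} is sharp.

\subsection{Generalised Heisenberg groups}

For the complex Heisenberg group of dimension $n=2k+1$ the exponents are $\alpha_i=\frac{i+1}i$ for $i<k$ and $\alpha_k=\frac{k+2}k$ \cite{Bu,Y1}. Their product is $k+2$. The function $F^{n-k}=F^{k+1}$ has exponent $\frac{k+2}{k}$, while $\frac{D-k}{D-k-1}=\frac{k+2}{k+1}$. So the threshold in Theorem \ref{T2} is optimal.

A $2$-step algebra is of \emph{Heisenberg type} if the components of its bracket are forms $\omega_a=\langle J_a\,\cdot,\cdot\rangle$ on $V_1$, where the $J_a$ are skew and $J_aJ_b+J_bJ_a=-2\delta_{ab}$.

\begin{prop}\label{htype}
If $\mf g$ is of Heisenberg type and $j<\frac14\dim V_1$, then $H^{j+1}(\mf g)$ is pure.
\end{prop}

\begin{proof}
Let $m=\dim V_1$. On $\Lambda V_2^*\otimes\Lambda V_1^*$ the differential is $-\sum_a\iota_a\otimes L_a$, where $\iota_a$ is contraction with the $a$-th basis vector of $V_2$ and $L_a=\omega_a\wedge$. Its Laplacian is
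$$\Delta=\sum_a 1\otimes L_aL_a^*+\sum_{a,b}\iota_b^*\iota_a\otimes[L_b^*,L_a].$$
The commutator $[L_b^*,L_a]$ is a scalar plus a derivation. Evaluating it in degrees $0$ and $1$ shows that the scalar is $\frac m2\delta_{ab}$ and that the derivation is induced by $J_aJ_b$. With $A=\sum_a\iota_a\otimes J_a$ we have, on $\Lambda^tV_2^*\otimes V_1^*$,
$$\sum_{a,b}\iota_b^*\iota_a\otimes J_aJ_b=-2t+A^*A\ge-2t .$$
Summing over $p$ tensor factors gives $\Delta\ge t(\frac m2-2p)$ on $\Lambda^tV_2^*\otimes\Lambda^pV_1^*$. If $t+p=j+1$ and $t\ge1$, this is positive. So all harmonic forms of degree $j+1$ have $t=0$.
\end{proof}

\begin{cor}
The quaternionic and octonionic Heisenberg groups of dimensions $4r+3$ and $8r+7$ satisfy
$$F^{i+1}_{H^r_{\mathbb H}}(l)\sim l^{\frac{i+4}{i+3}}\quad (3r+3\le i\le4r+2),\qquad
F^{i+1}_{H^r_{\mathbb O}}(l)\sim l^{\frac{i+8}{i+7}}\quad (7r+6\le i\le8r+6).$$
For $r\ge2$, $i=7r+5$ and every $\varepsilon>0$ we have
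$l^{\frac{i+8}{i+7}}\preccurlyeq F^{i+1}_{H^r_{\mathbb O}}(l)\preccurlyeq l^{\frac{i+8}{i+7}+\varepsilon}$.
\end{cor}

The ranges in \cite{Gr} are $i\ge3r+4$ and $i\ge7r+8$.

\begin{proof}
In both groups $\RR^r\subset V_1$ is a regular abelian subalgebra. Put $j=n-i-1$. Theorems \ref{T1} and \ref{T2} cover $j\le r-1$. In the octonionic case $H^{j+1}(\mf g)$ is pure for $j<2r$, by Proposition \ref{htype}. Theorem \ref{T1} allows $b_r=r$ and $b_{r+1}=r+2$. Apply Theorem \ref{T3} with $j=r$ and $w=r+1$, and then with $j=r+1$ and $w$ slightly larger than $r+2$.
\end{proof}

\section{Horizontal approximation}\label{shor}

We now prove Proposition \ref{LC}. We first show that $G$ is isomorphic to arbitrarily small perturbations of a group of jets $G_0$. A Lipschitz filling in $G_0$ consists mostly of almost flat pieces, and these can be moved to the perturbed group. The remaining holes are small enough to be filled by iteration.

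\subsection{Degeneration to a group of jets}

Choose a complement $N_1$ of $S$ in $V_1$. Then $\mf n=N_1\oplus V_2\oplus\dots\oplus V_d$ is an ideal and $\mf g=S\ltimes\mf n$.

\begin{lem}\label{module}
As a graded $S$-module, $\mf n$ is a finite sum $\bigoplus_a\mathcal P_{m_a}$. Here $s\in S$ acts as $\partial_s$, and the homogeneous polynomials of degree $e$ in $\mathcal P_m$ lie in the layer $m+1-e$.
\end{lem}

\begin{proof}
Let $Z=\bigoplus_iZ_i$ be the graded subspace of $\mf n$ annihilated by $S$, and let $\pi:\mf n\to Z$ be a graded projection. Define
$$\iota:\mf n\to\bigoplus_i\mathcal P_{i-1}\otimes Z_i,\qquad \iota(x)(s)=\pi(e^{\operatorname{ad}s}x).$$
This is a map of graded modules, and it is the identity on $Z$. It is injective, because every non-zero submodule of $\mf n$ meets $Z$.

We prove surjectivity by downward induction on the layer. Let $P$ lie in the layer $i\ge1$ of the target. By induction $\partial_sP=\iota(\varphi(s))$ for a linear map $\varphi:S\to V_{i+1}$. Since partial derivatives commute, $[s,\varphi(s')]=[s',\varphi(s)]$. Regularity gives $\xi\in V_i$ with $\varphi(s)=[s,\xi]$, and we may take $\xi\in\mf n$ because $S$ is abelian. Then $P-\iota(\xi)$ is constant, so it lies in $\iota(Z)$.
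\end{proof}

For $0\le t\le1$ define a Lie bracket on the vector space $\mf g$ by
$$[s+x,s'+x']_t=[s,x']-[s',x]+t[x,x']\qquad(s,s'\in S,\ x,x'\in\mf n).$$
By Lemma \ref{module} all these algebras are stratified with the same layers. Realise the corresponding groups $G_t$ on $\mf g$ through exponential coordinates. For $t>0$ the map $s+x\mapsto s+tx$ is an isomorphism $G_t\to G$. So it suffices to prove Proposition \ref{LC} for $G_t$ with one small $t>0$.

\begin{lem}\label{lift}
Let $A:\RR^q\to V_1$ be a linear map whose $S$-component is injective and whose image is abelian for $[\,,]_0$. Then for small $t$ there are linear maps $A^t:\RR^q\to V_1$, with image abelian for $[\,,]_t$, such that $A^t\to A$ as $t\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{module}, the cochains of $S$ with values in $\mf n$ are tuples of polynomial differential forms on $S$, and their differential $\delta$ is the exterior derivative. By the Poincar\'e lemma the sequence
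$$S^*\otimes N_1\xrightarrow{\ \delta\ }\Lambda^2S^*\otimes V_2\xrightarrow{\ \delta\ }\Lambda^3S^*\otimes V_3$$
is exact in the middle.

The image of $A$ is the graph of a map $\varphi:S'\to N_1$, where $S'\subset S$ and $\partial_s\varphi(s')=\partial_{s'}\varphi(s)$. The Poincar\'e lemma in the variables of $S'$ gives a tuple $P$ of homogeneous polynomials of degrees $m_a+1$ with $\varphi(s)=\partial_sP$. The same formula extends $\varphi$ to $\varphi_0:S\to N_1$ with $\delta\varphi_0=0$.

For $\varphi:S\to N_1$ put
$$\kappa_t(\varphi)(s,s')=[s+\varphi(s),s'+\varphi(s')]_t=\delta\varphi(s,s')+t[\varphi(s),\varphi(s')].$$
Let $Y$ be a complement of $\operatorname{im}\delta$ in $\Lambda^2S^*\otimes V_2$. The implicit function theorem gives $\varphi_t\to\varphi_0$ with $\kappa_t(\varphi_t)\in Y$. The Jacobi identity for three elements of the graph of $\varphi_t$ has the form $(\delta+O(t))\,\kappa_t(\varphi_t)=0$, where $O(t)$ is a linear operator. By exactness $\delta$ is injective on $Y$. Hence $\kappa_t(\varphi_t)=0$ for small $t$. Let $A^t$ be the $S$-component of $A$ followed by $\id+\varphi_t$.
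\end{proof}

The next lemma is a variant of the extension theorem of Wenger and Young for jet groups \cite{WY1}. We need the additional information on the $S$-component. Let $I=[0,1]^q$.

\begin{lem}\label{jet}
Let $2\le q\le k+1$. Every $\lambda$-Lipschitz map $f:\partial I\to(G_0,\dist_c)$ has a $C\lambda$-Lipschitz extension $F$ to $I$ whose $S$-component has injective derivative almost everywhere.
\end{lem}

\begin{proof}
By scaling we may take $\lambda=1$. Write the elements of $G_0$ as $(x,P)=\exp(P)\exp(-x)$, with $x\in S$ and $P=(P_a)\in\bigoplus_a\mathcal P_{m_a}$. The distance between $(x,P)$ and $(x',P')$ is comparable to
$$|x-x'|+\sum_a\sum_{|\gamma|\le m_a}|\partial^\gamma(P_a'-P_a)(x)|^{1/(m_a+1-|\gamma|)} .$$
So a section of the projection $(x,P)\mapsto x$ over a compact subset of $S$ is Lipschitz exactly when its components satisfy Whitney's conditions for $C^{m_a,1}$. By Whitney's extension theorem \cite[Chapter VI]{St}, it extends to a Lipschitz section over $S$, with constant bounded in terms of the original one.

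Take a Whitney triangulation of the interior of $I$. Its valence is bounded, and its simplices are uniformly non-degenerate with diameters comparable to their distances from $\partial I$. For a vertex $v$ let $v'$ be a nearest point of $\partial I$ and let $r_v=|v-v'|$.

Enumerate the vertices and put $F(v)=f(v')\exp(s_v)$, with $s_v\in S$ and $|s_v|\le r_v$. Choose $s_v$ so that the $x$-coordinate of $F(v)$ has distance $\gtrsim r_v$ from the affine hull of the $x$-coordinates of any set of at most $q$ earlier neighbours. This is possible because $q\le\dim S$, so that these hulls are boundedly many proper affine subspaces. The affine extension of the $x$-coordinate is then uniformly biLipschitz on each simplex.

Now extend $F$ skeleton by skeleton. On the boundary of a simplex $\sigma$ it is given by a Lipschitz section over $x(\partial\sigma)$, and we extend this section over $x(\sigma)$. The resulting map is uniformly Lipschitz on the interior of $I$ and has boundary values $f$.
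\end{proof}

\subsection{The proof of Proposition \ref{LC}}

Let $\dist_t$ and $\dist_{t,c}$ be the Riemannian and Carnot--Carath\'eodory distances of $G_t$. For $\varepsilon>0$ put
$$\dist_{t,\varepsilon}(x,y)=\varepsilon\dist_t(s_{1/\varepsilon}x,s_{1/\varepsilon}y).$$
Let $\rho_t(x,y)=\sum_i|u_i|^{1/i}$, where the $u_i\in V_i$ are the components of $x^{-1}y$ in $G_t$. This function is continuous in $(t,x,y)$. The usual ball-box estimates hold uniformly in $t\in[0,1]$ and $\varepsilon$:
\begin{equation}\label{bb}
C^{-1}\rho_t-\varepsilon\le\dist_{t,\varepsilon}\le\dist_{t,c}\le C\rho_t .
\end{equation}
Indeed, by scaling one may take $\varepsilon=1$. The first inequality follows by integrating a path layer by layer. For the last one, some product of horizontal one-parameter subgroups is a submersion at a preimage of the identity, and this persists for nearby $t$.

We prove the following statement by induction on $q=1,\dots,k+1$.
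\begin{quote}
$(\mathrm L_q)$\quad There is $C_q$ such that, for all sufficiently small $t$, every $\lambda$-Lipschitz map $\partial I\to(G_t,\dist_t)$ has a $C_q\lambda$-Lipschitz extension to $I=[0,1]^q$.
\end{quote}
It then holds with the same constant for all the metrics $\dist_{t,\varepsilon}$. Geodesics give $(\mathrm L_1)$. Let $q\ge2$ and assume $(\mathrm L_1),\dots,(\mathrm L_{q-1})$.

A \emph{partial extension with constant $C$} of a map on $\partial I$ is a locally $C$-Lipschitz extension to the complement of finitely many open cubes, which is $1$-Lipschitz on the boundary of each removed cube. The cubes must have side at most $\frac12$, and disjoint closures in the interior of $I$.

\begin{lem}\label{partial}
There are $t_0,\varepsilon_0,C_0>0$ such that, for $t\le t_0$ and $\varepsilon\le\varepsilon_0$, every $1$-Lipschitz map $\partial I\to(G_t,\dist_{t,\varepsilon})$ has a partial extension with constant $C_0$.
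\end{lem}

\begin{proof}
Otherwise there are $t_i,\varepsilon_i\to0$ and $1$-Lipschitz maps $f_i$ which have no partial extension with constant $i$. Translate $f_i$ so that it sends a corner to the identity. By \eqref{bb}, a subsequence converges uniformly in $\mf g$ to a Lipschitz map $f:\partial I\to(G_0,\dist_c)$. Let $F$ be its extension from Lemma \ref{jet}, with Lipschitz constant $\Lambda$. The constants $\Lambda_1,\Lambda_2\ge1$ below depend only on $\Lambda$, $q$, \eqref{bb} and the induction hypothesis.

\emph{Step 1: flat pieces.} Fix a large integer $M$, to be chosen in Step 3. By Pansu's theorem \cite{Pa1}, at almost every $y$ there is a linear map $A_y:\RR^q\to V_1$ with image abelian in $G_0$ such that
$$\dist_c\big(F(y'),F(y)A_y(y'-y)\big)=o(|y'-y|).$$
The $S$-component of $A_y$ is injective, and $\|A_y\|\le\Lambda$.

Divide $I$ into cubes of side $1/N$ and put $h=1/(MN)$. By Egorov's theorem, for large $N$ all cubes $Q$, except a family of total volume at most $1/M$, contain such a point $y_Q$ with
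$$\dist_c\big(F(y),F(y_Q)A_{y_Q}(y-y_Q)\big)\le h\qquad\text{for all }y\in Q.$$
Fix such an $N$. For each of these good cubes let $Q^-$ be the concentric cube of side $1/N-2h$.

Consider the grid of mesh $h$. Let $X$ be the subcomplex consisting of the following pieces: the cubes $Q^-$, the boundary $\partial I$, and the remaining vertices. Define $F_i:X\to G_{t_i}$ to be $f_i$ on $\partial I$ and $F$ on the remaining vertices. On $Q^-$ put
$$F_i(y)=F(y_Q)\,A_{y_Q}^{t_i}(y-y_Q),$$
using Lemma \ref{lift} and the product of $G_{t_i}$. This map is horizontal, so for large $i$ it is $(\Lambda+1)$-Lipschitz on $Q^-$ for $\dist_{t_i,\varepsilon_i}$.

The maps $F_i$ converge uniformly to a map within $\dist_c$-distance $h$ of $F$. Distinct pieces of $X$ are at least $h$ apart. By \eqref{bb} and the continuity of $\rho_t$, the map $F_i$ is therefore $\Lambda_1$-Lipschitz on $X$ for large $i$.

\emph{Step 2: the holes.} By the induction hypothesis we can extend $F_i$, cell by cell, over the $(q-1)$-skeleton of the grid. The result is $\Lambda_2$-Lipschitz on the boundary of every grid cube. The grid cubes not contained in any $Q^-$ have total volume at most $(2q+1)/M$, so there are at most $(2q+1)h^{-q}/M$ of them.

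In each of these cubes, extend the map constantly along rays down to the concentric cube of side $h/2$. We now have holes with disjoint closures, and the map is $2\Lambda_2$-Lipschitz on the boundary of each hole.

\emph{Step 3: enlarging the holes.} We use a rearrangement of the kind found in \cite{WY2}. Take $M\ge(2q+1)(4\Lambda_2)^q$. Then $\Lambda_2h\le\frac14$, and there are at most $(4\Lambda_2h)^{-q}$ holes. So the interior of $I$ contains equally many disjoint closed cubes of side $\Lambda_2h$.

Since $q\ge2$, there is a diffeomorphism of $I$, equal to the identity near $\partial I$, which maps these cubes onto the holes by homotheties. To obtain it, shrink the cubes, move them one at a time along paths avoiding the others, expand them, and extend this isotopy. The diffeomorphism does not depend on $i$.

Precomposing with it gives a map which is $1$-Lipschitz on the boundaries of the new cubes. This is a partial extension of $f_i$ with a constant independent of $i$, a contradiction.
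\end{proof}

To prove $(\mathrm L_q)$ it suffices, after scaling, to extend a $1$-Lipschitz map $\partial I\to(G_t,\dist_{t,\varepsilon})$ with a constant independent of $t\le t_0$ and $\varepsilon$.

If $\varepsilon>\varepsilon_0$, the original map into $(G_t,\dist_t)$ has uniformly bounded diameter, and the cone in exponential coordinates is such an extension.

If $\varepsilon\le\varepsilon_0$, apply Lemma \ref{partial}. Rescaled to the unit cube, each hole poses the same problem with $\varepsilon$ at least doubled. After finitely many rounds all holes fall under the first case. The Lipschitz constant on the boundary of a hole is $1$ in every round, so all pieces of the extension obey one common Lipschitz bound. This proves $(\mathrm L_q)$, and with it Proposition \ref{LC}. \qed

\section{Some open questions}

The threshold in Theorem \ref{T2} is optimal, but the example which shows this has impure cohomology. We have not been able to remove the assumption on $b_j$ from Theorem \ref{T3}. It is used to bound the integral cycles $E^i\partial\sigma$, and the sum in Proposition \ref{real} needs it.

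\medskip\noindent\textbf{Question 1.} Does purity of $H^{j+1}(\mf g)$ alone imply $F_G^{n-j}(l)\sim l^{\frac{D-j}{D-j-1}}$?

\medskip By Proposition \ref{htype}, a positive answer would determine $F^{n-j}$ for $H^r_{\mathbb O}$ for all $j<2r$. A first step would be the following.

\medskip\noindent\textbf{Question 2.} Is this true in the borderline case $b_j=j+1$, where Theorem \ref{T3} gives the upper bound only up to a factor $l^\varepsilon$?

\end{document}
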